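# Certified variational evolution of infinite matrix product states at near-optimal sampling cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that evolves a translationally invariant quantum circuit matrix product state and certifies the result in the thermodynamic limit. It brings the variational residual within $\varepsilon$ of its optimum, up to a factor arbitrarily close to one, along a whole trajectory. For a fixed ansatz this takes $\tilde O(\varepsilon^{-2})$ shots in total, even when the metric of the ansatz is singular. The exponent is optimal for black-box Hamiltonians, whereas the standard Hadamard-test update can need $\Omega(\varepsilon^{-4})$ shots for a single step. The same measurements bound the error of every local observable, including the local Loschmidt echoes that signal a dynamical quantum phase transition. The only assumption on the trajectory is a finite mixing length.

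## 1 Introduction

The time-dependent variational principle (TDVP) allows the dynamics of an infinite spin chain to be followed with finitely many parameters [1]. An infinite matrix product state (iMPS) can be generated by a sequential circuit [2], so this approach carries over to quantum computers, where the bond dimension $D$ requires only $\log_2 D$ qubits [3].

Gover *et al.* [4] carried out such an evolution through the dynamical quantum phase transition of the transverse-field Ising model [5]. They optimised an approximate fidelity density at each step, starting from a linear extrapolation of the parameters. Extrapolation saved about three orders of magnitude in shots, and sampling remained the main source of error. Their evidence is empirical, and comes without a bound on the shots required or on the error made.

Existing theory does not supply these bounds. Sampling estimates for McLachlan evolution [6] involve the inverse of the metric [7,8]. The bound in Ref. [8], for example, grows as the inverse fourth power of an eigenvalue cutoff. The ansatz of Ref. [4] has an exact gauge freedom and an approximate reparametrisation freedom, so its metric is singular. Warm starts guarantee useful gradients, but a good minimum can jump out of reach [9]. Special circuits with a known diagonal metric avoid measuring it [10], and regularised evolution tolerates singular metrics when evaluations are exact [11].

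The thermodynamic limit is a second obstacle. The usual a posteriori bound [12] controls the norm of the state error and diverges with system size. The leakage per site stays finite and is used as a diagnostic [13]. Recent schemes fit local density matrices [14] or selected observables [15] directly, with bounds on a single projection step or an identity for the error in one observable.

Here we remove both obstacles. We express the leakage per site as the amplitude of a rare event in a finite circuit, so that shot noise shrinks along with the signal. We extrapolate this amplitude classically, to any order, and the device need only be consulted occasionally. We then show that the leakage controls local errors in the infinite chain. To our knowledge, this is the first end-to-end shot bound for variational evolution with a general circuit iMPS that is independent of both system size and conditioning. The results are analytical, and we report no experiments or numerics.

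## 2 Results

We first fix the setting, then state the error certificate, the sampling bound and two lower bounds. We close with the Ising quench. Section 3 describes the algorithm, and the appendices contain the proofs.

**Ansatz and Leakage:** Each site consists of one or more qubits, and $H=\sum_j h_{j,j+1}$. We choose units in which $h$ is a block of a unitary circuit, so that $\|h\|\le1$. For a sum of Pauli strings it suffices that the absolute values of the coefficients sum to at most one.

A unitary $U(\theta)$ acts on the bond register and a fresh site in the state $|0\rangle$. It consists of fixed gates and $P$ rotations $e^{-i\theta_a\sigma_a/2}$, where each $\sigma_a$ is Hermitian and unitary. We write $U_j$ for its action on site $j$, and set

$$V=U|0\rangle,\qquad E(X)=\mathrm{tr}_{\rm site}\,VXV^\dagger .$$

For an integer $\xi\ge1$, we call $\theta$ *$\xi$-mixing* if

$$\|E^\xi(X)\|_1\le\tfrac12\|X\|_1\quad\text{for all traceless }X. \tag{1}$$

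Every injective iMPS satisfies this for some $\xi$. The channel then has a unique fixed point $\rho$, which defines a state $\omega_\theta$ of the infinite chain.

Let $|\sqrt\rho\rangle$ purify $\rho$. For a parameter velocity $v$, write $\partial_v=\sum_av_a\partial_a$ and define

$$\Psi=U_N\cdots U_1|\sqrt\rho\rangle|0\cdots0\rangle,\qquad \Xi=\Big(\partial_v+i\sum_{j=1}^{N-1}h_{j,j+1}\Big)\Psi ,$$

where the derivative acts only on the unitaries. The *leakage* $r$ is the McLachlan residual per site:

$$r(\theta,v)^2=\lim_{N\to\infty}\frac{\|\Xi\|^2-|\langle\Psi|\Xi\rangle|^2}{N}. \tag{2}$$

We fix a speed limit $\Lambda\ge1$ and compare our algorithm with

$$r_*(\theta)=\min_{\|v\|_1\le\Lambda}r(\theta,v).$$

This is the leakage of ideal TDVP whenever a TDVP velocity obeys the limit.

**Error Certificate:** Let $\omega_t$ be the exact evolution of $\omega_{\theta(0)}$.

**Theorem 1.** *Let $\theta(s)$, $0\le s\le t$, be a continuous, piecewise $C^1$ path of $\xi$-mixing points. Let $0\le A\le1$ act on $\ell$ consecutive sites. For every integer $k\ge1$,*

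$$\Big|\sqrt{\omega_{\theta(t)}(A)}-\sqrt{\omega_t(A)}\Big|\le\sqrt{2(\ell+22t+5k\xi)}\int_0^t r(\theta,\dot\theta)\,ds+17\cdot2^{-k}. \tag{3}$$

The bound contains neither the system size nor the bond dimension, and it has no factor exponential in time. Because it controls square roots, it remains useful for small probabilities such as echoes.

**Sampling Cost:** Choose an extrapolation order $p\ge1$, and put

$$n=(P+1)\binom{P+p-1}{P}\le(P+1)^p .$$

**Theorem 2.** *Let $\varepsilon,\eta,\delta\in(0,1]$. The algorithm of Section 3 returns a piecewise linear path $\theta(s)$ on $[0,T]$ and a step function $\bar r(s)$. With probability at least $1-\delta$,*

$$r(\theta(s),\dot\theta(s))\le\bar r(s)\le(1+\eta)\,r_*(\theta(s))+\varepsilon \tag{4}$$

*at every time $s$ for which $\theta(s)$ is $\xi$-mixing. The total number of shots is*

$$\tilde O\!\left(\frac{n^3}{\eta^2}\,(1+\Lambda\xi T)\Big(\frac{\Lambda\xi}{\varepsilon}\Big)^{2+1/p}\right). \tag{5}$$

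*A shot uses $O(\xi\log(2\Lambda\xi/\varepsilon))$ copies of $U$ or $U^\dagger$ with controlled insertions of the $\sigma_a$, and one call to the circuit for $h$. The classical computation is polynomial in $n,\Lambda,\xi,T,1/\eta,1/\varepsilon$ and $\log(1/\delta)$.*

Here $\tilde O$ hides powers of logarithms of these quantities, and $\dot\theta$ denotes the right derivative. At fixed $\eta,\Lambda,\xi,T$, the trade-off in $p$ is as follows.

| Extrapolation order | Shots for the whole trajectory |
|---|---|
| $p=1$ (constant) | $\tilde O(P^3\varepsilon^{-3})$ |
| $p=2$ (linear) | $\tilde O(P^6\varepsilon^{-5/2})$ |
| any fixed $p$ | $\tilde O(P^{3p}\varepsilon^{-2-1/p})$ |
| $p=\lceil\log_2(2\Lambda\xi/\varepsilon)\rceil$, with $P$ fixed | $\tilde O(\varepsilon^{-2})$ |

The last row uses $n\le(P+1)p^P$.

Substituting $\bar r$ into Eq. (3) gives an error bar computed from the data. To make the contribution of $\varepsilon$ to this error bar at most $\varepsilon'$, take $\varepsilon=\varepsilon'/(T\sqrt{2(\ell+22T+5k\xi)})$. The cost then remains polynomial in $T$.

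Setting $D=1$ and treating a whole register as one site recovers ordinary finite-size variational simulation, so Theorem 2 covers that case too.

**Lower Bounds:**

**Theorem 3.** *Consider procedures that return, with probability at least $2/3$, one velocity $v$ satisfying $r(\theta,v)\le2r_*(\theta)+\varepsilon$, for $\varepsilon\le1/6$.*

*(a) If $h$ is supplied as a black-box unitary and each shot calls it at most $Q$ times, then $\Omega(Q^{-2}\varepsilon^{-2})$ shots are necessary, even for $P=1$.*

*(b) Suppose the only information about the instance comes from Hadamard tests of the overlaps between the state, its parameter derivatives and its image under $h$, all at the current $\theta$. Then $\Omega(\varepsilon^{-4})$ shots are necessary, even for $P=3$.*

Our circuits have $Q=1$, so the last row of the table is optimal in $\varepsilon$ up to logarithms. The tests in part (b) are those from which the standard algorithm [6] assembles its metric and force. No regularisation or adaptive allocation of these shots can match Theorem 2.

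**Dynamical Quantum Phase Transition:** For the Ising chain, $h=JZ\otimes Z+gX\otimes1$. Consider the ansatz formed by $q$ alternating layers of uniform $ZZ$ and $X$ rotations on a product state [16]. Appendix E shows that it is a sequential circuit with

$$P=2q,\qquad D=2^q,\qquad \xi=2q\quad\text{for every }\theta .$$

For this family, Theorems 1 and 2 hold with no assumption on the trajectory. At fixed $p$ the cost is polynomial in $\log D$.

A quench from infinite transverse field starts at $\theta=0$, where the metric has rank one. The transition is probed by the local echo $\mathcal L_\ell(t)=\omega_t(A_\ell)$, where $A_\ell$ projects $\ell$ sites onto their initial state. Its rate function $-\ell^{-1}\log\mathcal L_\ell$ sharpens towards the cusps as $\ell$ grows [17].

Let $\Delta$ be the right side of Eq. (3) with $\bar r$ in place of $r$, and let $b=\sqrt{\omega_{\theta(t)}(A_\ell)}$. If $b>\Delta$, the exact rate obeys

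$$-\frac2\ell\log(b+\Delta)\le-\frac1\ell\log\mathcal L_\ell(t)\le-\frac2\ell\log(b-\Delta).$$

This enclosure needs no reference solution, and it holds at the critical times as well as between them.

## 3 Methods

**Leakage from a Finite Circuit:** For $m\ge1$, let $W=U_m\cdots U_1$ and define the following operator on the bond space:

$$R_m=\Pi\,W^\dagger\Big[\partial_vW+i\sum_{j=0}^{m-1}h_{j,j+1}W\Big]U_0\,|0\rangle_{0,\dots,m},\qquad \Pi=(1-|0\rangle\langle0|)_1\otimes\langle0|_{2,\dots,m}. \tag{6}$$

The circuit emits the sites, inserts the perturbation and undoes $m$ steps. It then asks for site 1 to be excited and all later sites to be empty. To supply the bond state we run $2m$ earlier steps, whose sites are never acted on again:

$$\Phi(\theta,v)=R_m\,U_{-1}\cdots U_{-2m}|0\cdots0\rangle=\sum_{a=0}^Pw_a\Phi_a(\theta),\qquad w=(1,v).$$

The whole circuit contains $M=4m+1$ copies of $U$ or $U^\dagger$. Write $\kappa_j=2^{-\lfloor j/\xi\rfloor}$.

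**Lemma 1.** *If $\theta$ is $\xi$-mixing and $\|v\|_1\le\Lambda$, the limit (2) exists and equals $\lim_m\|R_m\rho^{1/2}\|_2^2$. For $m\ge2$,*

$$\big|\,\|\Phi(\theta,v)\|-r(\theta,v)\big|\le15\Lambda\xi\,\kappa_{m-2}.$$

The leakage is thus the norm of one vector that is affine in $v$, up to an exponentially small error. No subtraction of measured quantities is needed.

The construction combines the tangent-space gauge condition of Ref. [1] with a martingale decomposition in the manner of Gordin [18]. Rare output patterns are used in a related way to estimate quantum Markov chains [19].

**Classical Extrapolation:** Around a base point $\theta_0$, define the $n$ vectors

$$\phi_{a,\alpha}=\frac1m\Big(\frac2M\Big)^{|\alpha|}\partial^\alpha\Phi_a(\theta_0),\qquad 0\le a\le P,\quad|\alpha|<p,$$

where $\alpha$ is a multi-index. The Taylor polynomial of $\Phi(\theta_0+x,v)$ of degree $p-1$ is

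$$\sum_{a,\alpha}u_{a,\alpha}\,\phi_{a,\alpha},\qquad u_{a,\alpha}(x,v)=m\,w_a\frac{(Mx/2)^\alpha}{\alpha!}. \tag{7}$$

Its squared norm is $u^T\Gamma u$, where $\Gamma_{\mu\nu}=\mathrm{Re}\langle\phi_\mu|\phi_\nu\rangle$ and $\mu,\nu$ run over the pairs $(a,\alpha)$.

Classical surrogates for patches of a cost landscape appear in Ref. [20]. We expand the residual vector before squaring it, which keeps the model accurate where the residual is small.

Each $\phi_\nu$ is an average of circuits. Indeed, $\Phi_a/m$ averages an insertion of $-i\sigma_a/2$, or of $ih$ when $a=0$, over $m$ positions. Each factor $(2/M)\partial_b$ averages a further insertion of $\mp i\sigma_b$ over $M$ positions. In particular, $\|\phi_\nu\|\le1$.

We implement these averages as a linear combination of unitaries [21]. An index register holding $\nu$, and $p$ position registers, are prepared in uniform superposition and control the insertions. One further ancilla supplies the factor $1/2$. A *click* occurs when the position registers are found in their initial states, the ancillas succeed, and the sites pass the test $\Pi$. The unnormalised state after a click is

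$$n^{-1/2}\sum_\nu|\nu\rangle\,\phi_\nu .$$

A real symmetric measurement operator $O$ on the index register therefore occurs together with a click with probability

$$\mathrm{tr}(O\Gamma)/n. \tag{8}$$

The controls and the index measurement take $\mathrm{poly}(n,m)$ further operations.

**Stochastic Correction:** Estimating each entry of $\Gamma$ to additive accuracy would hide its small eigenvalues. We estimate the matrix to relative accuracy instead.

**Lemma 2.** *Let $0<\lambda<1$ and $0<\eta\le1$. Using $\tilde O(n^3/(\eta^2\lambda))$ shots of the form (8), one can find, with probability at least $1-\delta$, a real symmetric matrix $S$ satisfying*

$$\Gamma+\lambda\le S\le(1+\eta)(\Gamma+\lambda).$$

The measurements are refined over logarithmically many rounds. This follows the idea of adaptive tomography in infidelity [22], and Appendix C gives a direct proof of the form we need.

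**The Algorithm:** Set

$$\varepsilon_0=\frac\varepsilon{11},\qquad m=2+\xi\Big\lceil\log_2\frac{15\Lambda\xi}{\varepsilon_0}\Big\rceil,\qquad\lambda=\Big(\frac{\varepsilon_0}{6\Lambda m}\Big)^2,$$

$$\tau=\frac2{M\Lambda}\Big(\frac{\varepsilon_0}{2\Lambda m}\Big)^{1/p},\qquad dt=\frac{\varepsilon_0}{\Lambda^2mM}.$$

Divide $[0,T]$ into epochs of length at most $\tau$, and each epoch into steps of length at most $dt$.

1. At the start of an epoch, take the current parameters as $\theta_0$. Obtain $S$ from Lemma 2 with failure probability $\delta/\lceil T/\tau\rceil$.
2. At the start of each step, with current parameters $\theta_0+x$, minimise $\hat r(v)^2=u(x,v)^TS\,u(x,v)$ over $\|v\|_1\le\Lambda$.
3. Move at the minimising velocity for that step, and record $\bar r=\min_v\hat r(v)+3\varepsilon_0$.

Only the first instruction uses the device. The second is a convex quadratic programme in $P$ variables, so there are no spurious local minima. We treat classical arithmetic as exact.

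## 4 Discussion

Ref. [4] showed in one experiment that extrapolation makes variational iMPS evolution affordable. We have proved that a suitable form of extrapolation does so for any nearest-neighbour Hamiltonian and any mixing circuit ansatz of the form in Section 2. For a fixed ansatz the dependence on precision is optimal up to logarithms, and the measurements also provide an error bar.

The guarantee has four limits.

- It is a posteriori. The benchmark $r_*$ is evaluated along the computed path, and it is small only if the ansatz is expressive enough. We do not claim that the parameters stay near an ideal TDVP trajectory. Any error in representing the initial state is separate.
- It covers echoes on finite windows. The enclosure is informative while $\sqrt{\mathcal L_\ell}$ exceeds the error bar, and it does not certify the limit $\ell\to\infty$.
- It assumes ideal gates. Our circuits are deeper than those of Ref. [4] and detect rare events, so we claim no saving on present hardware.
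- The lower bounds concern black-box access. For small $D$ a classical computer needs no shots at all.

It remains open whether $\tilde O(\varepsilon^{-2})$ shots can be achieved with only polynomial dependence on $P$. It would also be useful to extend Theorem 1 to sequential circuits in two dimensions.

## Appendix A: The Leakage Circuit

We prove Lemma 1. Let $E^*(Y)=V^\dagger(Y\otimes1)V$. Equation (1) gives $\|E^j(X)\|_1\le\kappa_j\|X\|_1$ for traceless $X$. Applying this to $X-\rho\,\mathrm{tr}X$ and taking the dual,

$$\|E^{*j}(Y)-\mathrm{tr}(\rho Y)\|\le2\kappa_j\|Y\|. \tag{A1}$$

We also use $\sum_{i\ge j}\kappa_i\le2\xi\kappa_j$.

**i. Convergence of the window.** In Eq. (6), a derivative on site $j\ge2$, or the term $h_{j,j+1}$ with $j\ge2$, contributes

$$(1-|0\rangle\langle0|)_1\,U_1^\dagger\,E^{*(j-2)}(Y)\,U_1U_0|00\rangle. \tag{A2}$$

For the derivative, $Y=V^\dagger\partial_vV$ has norm at most $\Lambda/2$. For the Hamiltonian term, $Y=iV_1^\dagger V_2^\dagger hV_2V_1$ has norm at most $1$.

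Expression (A2) vanishes if $E^{*(j-2)}(Y)$ is replaced by a scalar. By Eq. (A1), the two terms with index $j$ therefore have total norm at most $3\Lambda\kappa_{j-2}$. The remaining terms are the derivative on site 1, $h_{0,1}$ and $h_{1,2}$. They have total norm at most $5\Lambda/2$ and do not depend on $m\ge2$. Hence $R_m$ converges, with

$$\|R_m\|\le9\Lambda\xi,\qquad\|R_\infty-R_m\|\le6\Lambda\xi\,\kappa_{m-2}. \tag{A3}$$

**ii. Decomposition by last excitation.** Put $V_{>j}=V_N\cdots V_{j+1}$ and $F_j=V_{>j}V_{>j}^\dagger$. These are nested projectors, $F_0\le\dots\le F_N=1$. Their differences

$$\Pi_j=F_j-F_{j-1}=V_{>j}\,U_j(1-|0\rangle\langle0|)_jU_j^\dagger\,V_{>j}^\dagger$$

are mutually orthogonal projectors.

The terms of $\Xi$ with a derivative on a site before $j$, or with $h_{i,i+1}$ for $i+1<j$, lie in the range of $F_{j-1}$. They are annihilated by $\Pi_j$. The other terms are exactly those of Eq. (6), with site $j$ playing the role of site 1. The bond register has reduced state $\rho$ after any number of steps, so

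$$\|\Pi_j\Xi\|=\|R_{N-j+1}\,\rho^{1/2}\|_2\qquad(2\le j\le N). \tag{A4}$$

The vector $\Pi_1\Xi$ differs from this form only by the absence of $h_{0,1}$, so it is bounded uniformly in $N$.

The vector $V_{>0}^\dagger\Xi$ is a sum of terms $E^{*i}(Y)|\sqrt\rho\rangle$, with $Y$ as in step i. By Eq. (A1), $F_0\Xi$ lies within $6\Lambda\xi$ of a multiple of $\Psi$. Thus

$$\|\Xi\|^2-|\langle\Psi|\Xi\rangle|^2=\sum_{j=1}^N\|\Pi_j\Xi\|^2+O(\Lambda^2\xi^2).$$

Dividing by $N$ gives $r=\|R_\infty\rho^{1/2}\|_2$.

**iii. Preparation of the bond state.** The state $\rho'=E^{2m}(|0\rangle\langle0|)$ satisfies $\|\rho'-\rho\|_1\le2\kappa_{2m}\le2\kappa_m^2$. Since $R_m^\dagger R_m\ge0$ and $\rho'-\rho$ is traceless,

$$\big|\,\|\Phi\|^2-\|R_m\rho^{1/2}\|_2^2\big|\le\|R_m\|^2\kappa_m^2 .$$

The two norms therefore differ by at most $9\Lambda\xi\kappa_m$. Adding the truncation error in Eq. (A3) proves the lemma. ∎

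## Appendix B: Errors in Local Observables

Define the defect

$$\mathcal D(A)=\partial_v\omega_\theta(A)-i\omega_\theta([H,A]),$$

and let $\mathrm{sd}(A)$ denote the standard deviation of $A$ in $\omega_\theta$.

**Lemma 3.** *If $\theta$ is $\xi$-mixing, $A$ is Hermitian and acts on $\ell$ consecutive sites, and $k\ge0$ is an integer, then*

$$|\mathcal D(A)|\le2r(\theta,v)\Big[\sqrt{\ell+k\xi}\;\mathrm{sd}(A)+4\sqrt\xi\,2^{-k}\|A\|\Big].$$

*Proof.* Place $A$ on sites $j_0,\dots,j_1$ of a chain of length $N=2j_0+\ell$, and put $\tilde A=A-\omega_\theta(A)$. All $o(1)$ terms refer to $j_0\to\infty$.

The eigenvalue $1$ of $E$ is simple, so $\rho$ is differentiable in $\theta$. As $\partial_v\rho$ is traceless, its contribution to $\partial_v\omega_\theta(A)$ is at most $\kappa_{j_0-1}\|\partial_v\rho\|_1\|A\|$. Also $\mathrm{Re}\langle\Psi|\Xi\rangle=0$. Hence

$$\mathcal D(A)=2\,\mathrm{Re}\langle\tilde A\Psi|\Xi\rangle+o(1).$$

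The vector $\tilde A\Psi$ lies in the range of $F_{j_1}$. For $j<j_0$, Eq. (A1) gives

$$\|F_j\tilde A\Psi\|\le2\kappa_{j_0-1-j}\|A\|. \tag{B1}$$

Since $\|\Xi\|=O(N)$, the component $F_1\tilde A\Psi$ contributes $o(1)$ to the inner product. Equation (A4) then yields

$$|\mathcal D(A)|\le2\,(r+o(1))\sum_{j=2}^{j_1}\|\Pi_j\tilde A\Psi\|+o(1).$$

By Cauchy–Schwarz, the last $\ell+k\xi$ terms of the sum total at most $\sqrt{\ell+k\xi}\,\mathrm{sd}(A)$. Group the others into blocks of at most $\xi$ consecutive indices, ending at $j_0-1-i\xi$ for $i\ge k$. By Cauchy–Schwarz and Eq. (B1), block $i$ contributes at most $2\sqrt\xi\,2^{-i}\|A\|$. Summing over $i$ proves the claim. ∎

**Light cone.** We use the Lieb–Robinson bound [23] in the following elementary form. Let $\|A\|\le1$. Let $H_j$ contain the terms of $H$ that lie within distance $j$ of the support of $A$, and put $A_j(s)=e^{iH_js}Ae^{-iH_js}$.

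For evolution under any finite collection of the terms of $H$, let $c_j(s)$ be the supremum of $\|[B,A(s)]\|$. The supremum is over $B$ of unit norm supported at distance at least $j$ to the right of $A$. Then $c_0\le2$.

For $j\ge1$, pass to the interaction picture with respect to the terms inside that half-line. Only one bond crosses its boundary, and its commutator with the evolved $B$ has norm at most 2 and lies at distance at least $j-1$. Therefore $c_j(s)\le2\int_0^sc_{j-1}$, and

$$c_j(s)\le2(2s)^j/j!\,.$$

The same holds on the left. Duhamel's formula for the two bonds in $H_j-H_{j-1}$ gives

$$\|A_j(s)-A_{j-1}(s)\|\le\frac{2(2s)^j}{j!}\le2\cdot2^{-j}\qquad(j\ge11s,\ j\ge1). \tag{B2}$$

In particular, $A_j(s)$ converges in norm to the infinite-volume evolution of $A$.

**Proof of Theorem 1.** Assume $t>0$, and set

$$\gamma=2^{-k},\qquad K_0=\lceil11t\rceil+k,\qquad L=\ell+2K_0+k\xi .$$

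Then $4\le L\le\ell+22t+5k\xi$. For $K>K_0$, define $f(s)=\omega_{\theta(s)}(A_K(t-s))$. Below, all evolved operators have time argument $t-s$, and $v=\dot\theta(s)$. We have

$$f'=\mathcal D(A_K)+i\omega_\theta([H-H_K,A_K]),$$

where the last term has modulus at most $e_K=4(2t)^K/K!$.

Since $0\le A_K\le1$, we have $\mathrm{sd}(A_K)\le\sqrt f$. Equation (B2) then gives $\mathrm{sd}(A_{K_0})\le\sqrt f+2\gamma$, and Lemma 3 implies

$$|\mathcal D(A_{K_0})|\le2r\sqrt L\,(\sqrt f+6\gamma).$$

Next apply Lemma 3, with its integer parameter equal to zero, to each difference $A_{K_0+i}-A_{K_0+i-1}$. These contribute at most

$$2r\sum_{i\ge1}2\gamma\,2^{-i}\big(\sqrt{L+2i}+4\sqrt\xi\big)\le2r\cdot2\gamma\,(\sqrt2+4)\sqrt L\le2r\sqrt L\cdot11\gamma .$$

Here concavity gives $\sum_i2^{-i}\sqrt{L+2i}\le\sqrt{L+4}\le\sqrt{2L}$. Altogether,

$$|f'|\le2r\sqrt L\,(\sqrt f+17\gamma)+e_K .$$

The function $G=\sqrt{f+(17\gamma)^2}$ consequently satisfies

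$$|G'|\le\sqrt{2L}\,r+\frac{e_K}{34\gamma},\qquad0\le G-\sqrt f\le17\gamma .$$

Integrate from $0$ to $t$ and let $K\to\infty$. We have $f(t)=\omega_{\theta(t)}(A)$, $f(0)\to\omega_t(A)$ and $e_K\to0$, which gives Eq. (3). ∎

## Appendix C: Sampling and Extrapolation Errors

We use the matrix Bernstein inequality [24]. Let $Y_i$ be independent, centred, symmetric $n\times n$ matrices with $\|Y_i\|\le\beta$ and $\|\sum_i\mathbb EY_i^2\|\le\sigma^2$. Then

$$\Pr\Big(\Big\|\sum_iY_i\Big\|\ge z\Big)\le2n\exp\Big(-\frac{z^2/2}{\sigma^2+\beta z/3}\Big).$$

**Proof of Lemma 2.** Put $\zeta=\eta/3$, $K=\lceil\log_2(n/\lambda)\rceil$ and $\lambda_k=2^{K-k}\lambda$. In round $k=0,\dots,K$ we hold a matrix $S_k$ with

$$\Gamma+\lambda_k\le S_k\le4(\Gamma+\lambda_k). \tag{C1}$$

Since $\|\Gamma\|\le n\le\lambda_0$, we can start with $S_0=2\lambda_0$.

Let $\Gamma'=S_k^{-1/2}\Gamma S_k^{-1/2}$, so that $0\le\Gamma'\le1$. For each ordered pair $(\mu,\nu)$ and each sign, take the measurement operator

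$$O_{\mu\nu\pm}=\frac{\lambda_k}{4n}\,S_k^{-1/2}(e_\mu\pm e_\nu)(e_\mu\pm e_\nu)^TS_k^{-1/2},$$

where the $e_\mu$ are the standard basis vectors. These operators sum to $\lambda_kS_k^{-1}\le1$, so one further outcome completes the measurement. By Eq. (8), their probabilities are

$$p_{\mu\nu\pm}=\frac{\lambda_k}{4n^2}\big(\Gamma'_{\mu\mu}+\Gamma'_{\nu\nu}\pm2\Gamma'_{\mu\nu}\big).$$

On outcome $(\mu,\nu,\pm)$, record

$$X=\pm\frac{n^2}{2\lambda_k}\big(e_\mu e_\nu^T+e_\nu e_\mu^T\big).$$

On every other outcome, including the absence of a click, record $X=0$. Then $\mathbb EX=\Gamma'$ and $\|X\|\le n^2/\lambda_k$. Moreover $p_{\mu\nu+}+p_{\mu\nu-}\le\lambda_k/n^2$, so

$$\mathbb EX^2\le\sum_{\mu,\nu}\frac{\lambda_k}{n^2}\,\frac{n^4}{2\lambda_k^2}\big(e_\mu e_\mu^T+e_\nu e_\nu^T\big)=\frac{n^3}{\lambda_k}\,\mathbb 1.$$

By the Bernstein inequality,

$$O\Big(\frac{n^3}{\zeta^2\lambda_k}\log\frac{2n(K+1)}\delta\Big)$$

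shots give a sample mean with $\|\bar X-\Gamma'\|\le\zeta/4$, except with probability $\delta/(K+1)$.

The matrix $\hat\Gamma=S_k^{1/2}\bar XS_k^{1/2}$ then obeys $\pm(\hat\Gamma-\Gamma)\le\zeta S_k/4\le\zeta(\Gamma+\lambda_k)$. Set $S_{k+1}=(\hat\Gamma+\lambda_k)/(1-\zeta)$. Since $(1+\zeta)/(1-\zeta)\le1+\eta$,

$$\Gamma+\lambda_k\le S_{k+1}\le(1+\eta)(\Gamma+\lambda_k).$$

This implies Eq. (C1) for the next round, because $\lambda_k=2\lambda_{k+1}$ and $\eta\le1$. We return $S=S_{K+1}$. The shot counts form a geometric series, and a union bound over the rounds completes the proof. ∎

**Proof of Theorem 2.** Each epoch uses fresh shots, so by a union bound all calls to Lemma 2 succeed with probability at least $1-\delta$. We assume that they do.

Counting insertions as in Section 3 gives, for all real $\theta$ and all $\|v\|_1\le\Lambda$,

$$\|(x\cdot\partial)^j\Phi(\theta,v)\|\le2\Lambda m\,(M\|x\|_1/2)^j. \tag{C2}$$

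Consider a time $s$ within a step that starts at $\theta_0+x$, and suppose that $\theta(s)$ is $\xi$-mixing. Three errors separate $\sqrt{u^T\Gamma u}$ from $r(\theta(s),v)$.

i. *Extrapolation.* Within the epoch, $M\|x\|_1/2\le y$, where $y=(\varepsilon_0/(2\Lambda m))^{1/p}<1$. By Eq. (C2), the Taylor polynomial (7) differs from $\Phi(\theta_0+x,v)$ by at most $2\Lambda m\,y^p/p!\le\varepsilon_0$.

ii. *Motion during the step.* Equation (C2) with $j=1$ gives $\|\Phi(\theta(s),v)-\Phi(\theta_0+x,v)\|\le\Lambda^2mM\,dt=\varepsilon_0$.

iii. *The finite window.* Lemma 1 and the choice of $m$ give $\big|\|\Phi(\theta(s),v)\|-r(\theta(s),v)\big|\le\varepsilon_0$.

In addition, $\|u\|_2\le\|u\|_1\le2\Lambda m\,e^y\le6\Lambda m$, so $\lambda\|u\|_2^2\le\varepsilon_0^2$. Lemma 2 now gives, simultaneously for all $\|v\|_1\le\Lambda$,

$$r(\theta(s),v)-3\varepsilon_0\le\hat r(v)\le(1+\eta)\big(r(\theta(s),v)+4\varepsilon_0\big).$$

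Apply the left inequality to the chosen velocity, and the right inequality to a velocity attaining $r_*(\theta(s))$. As $\eta\le1$,

$$r(\theta(s),\dot\theta(s))\le\bar r(s)\le(1+\eta)\,r_*(\theta(s))+11\varepsilon_0,$$

which is Eq. (4).

The number of epochs is at most $1+\tfrac12M\Lambda T\,(22\Lambda m/\varepsilon)^{1/p}$, and each uses $\tilde O(n^3\Lambda^2m^2/(\eta^2\varepsilon^2))$ shots. Since $m=O(\xi\log(2\Lambda\xi/\varepsilon))$, their product is Eq. (5). The classical work consists of tallying the outcomes, operations on $n\times n$ matrices, and $O(1+T/dt)$ convex quadratic programmes. ∎

## Appendix D: Lower Bounds

We prove Theorem 3 by exhibiting pairs of instances that any successful procedure must distinguish.

Suppose that, whichever shot is chosen, its outcome distributions on the two instances have Bhattacharyya coefficient $\sum_o\sqrt{p_op'_o}\ge1-\chi$. By induction, the records of $N$ adaptively chosen shots have coefficient at least $1-N\chi$. Success with probability $2/3$ on both instances requires total variation distance at least $1/3$, and hence coefficient at most $\sqrt{8/9}$. Thus $N=\Omega(1/\chi)$.

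In both examples $D=1$, $\xi=1$, and $h$ acts only on the first site of each bond.

**Part (a).** Take $U=e^{-i\theta X/2}$, $\Lambda=1$ and $h=cX$, with $c\in\{0,3\varepsilon\}$. Supply $h$ through the unitary $O_c=e^{-i\arccos(c)Y}\otimes X$, whose first factor acts on an ancilla.

Then $r=|v/2-c|$ and $r_*=0$, so a successful velocity identifies $c$. Since $\|O_0-O_{3\varepsilon}\|\le\arcsin(3\varepsilon)\le4\varepsilon$, the purified outputs of a circuit with $Q$ calls differ in norm by at most $4Q\varepsilon$. This includes controlled and inverse calls. Their overlap is at least $1-8Q^2\varepsilon^2$, and measurement cannot produce a smaller Bhattacharyya coefficient. We may therefore take $\chi=8Q^2\varepsilon^2$.

**Part (b).** Let each site have two qubits, and put

$$\boldsymbol\gamma=(X\otimes1,\ Y\otimes1,\ Z\otimes X).$$

These three operators anticommute and have zero mean in $|00\rangle$. With $s=4\varepsilon$ and $c=\sqrt{(1-s^2)/2}$, define the unit vectors

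$$\mathbf n_0=(c,-c,s),\quad\mathbf n_1=(1,0,0),\quad\mathbf n_2=(0,1,0),\quad\mathbf n_3=(c,c,\pm s).$$

Set $\sigma_a=\mathbf n_a\cdot\boldsymbol\gamma$, $h=\sigma_0/2$, $U=\prod_{a=1}^3e^{-i\theta_a\sigma_a/2}$, $\theta=0$ and $\Lambda=3$. The sign in $\mathbf n_3$ labels the two instances. We have

$$r=\tfrac12\Big|\mathbf n_0-\sum_{a=1}^3v_a\mathbf n_a\Big| .$$

This vanishes at $v=(0,-2c,1)$ for the upper sign and at $v=(2c,0,-1)$ for the lower sign, so $r_*=0$ in both cases. The third component gives $r\ge2\varepsilon|1\mp v_3|$. A successful velocity therefore reveals the sign.

A Hadamard test returns $\pm1$, with mean equal, up to a known sign, to the real or imaginary part of one of

$$\langle\sigma_a\rangle=0,\qquad\langle\sigma_a\sigma_b\rangle=\mathbf n_a\cdot\mathbf n_b+i(\mathbf n_a\times\mathbf n_b)_3 .$$

All these means agree between the two instances, except $\mathbf n_0\cdot\mathbf n_3=\pm s^2$. That test has Bhattacharyya coefficient $\sqrt{1-s^4}\ge1-s^4$. We may therefore take $\chi=256\varepsilon^4$. ∎

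## Appendix E: Mixing of the Layered Ansatz

Let the bond register hold spins $j-q,\dots,j-1$. The step $U_j$ first prepares a fresh spin $j$ in the initial single-spin state. Then, for $k=1,\dots,q$ in turn, it applies the layer-$k$ $ZZ$ rotation to spins $j-k$ and $j-k+1$, followed by the layer-$k$ $X$ rotation to spin $j-k$. Finally it emits spin $j-q$. This uses $P=2q$ parameters and has $D=2^q$.

Spin $i$ receives its two layer-$k$ $ZZ$ rotations in steps $i+k-1$ and $i+k$. It receives its layer-$k$ $X$ rotation directly after the second of these, and before any gate of layer $k+1$. Every pair of non-commuting gates thus occurs in layer order, and the sequential circuit generates the layered state.

Start with spins $1-q,\dots,0$ in the bond register and run $2q$ steps. The register now holds spins $q+1,\dots,2q$. Evolve any operator $Y$ on these spins backwards through the gates applied so far. Each of the $q$ layers extends its support by at most one spin to the left, so it reaches only spins with index at least 1. All of these were freshly prepared.

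Hence $E^{*2q}(Y)$ is a multiple of the identity, and $E^{2q}$ annihilates every traceless operator. Equation (1) holds with $\xi=2q$ for all $\theta$. ∎
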